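\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\phi}{\varphi}

\newtheorem*{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title[Detecting the orientation of closed links]
{Detecting the orientation of closed links by finite type invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that Vassiliev invariants detect the orientation of closed links
with two components over every field of positive characteristic, and of
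closed links with three components over $\Q$. The latter was known for six
or more components. For knots we show that, modulo any odd prime, some chord
diagram differs from its inverse and some Jacobi diagram with an odd number
of legs is non-zero.
\end{abstract}

\maketitle

\section{Introduction}

Whether Vassiliev invariants can distinguish a knot from its inverse is one
of the oldest questions about them. It becomes easier if we add components,
and easier again if we cut the components open. This paper deals with closed
links that have as few components as possible.

All links are oriented and have numbered components. The \textit{inverse}
$L'$ of a link $L$ is obtained by reversing every component.

\begin{definition}
An invariant $f$ detects the orientation if $f(L')\ne f(L)$ for some link $L$.
\end{definition}

Duzhin and Karev \cite{DK} proved that a rational invariant of order at most
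7 detects the orientation of \textit{long} (string) links with two
components, and asked what happens for \textit{closed} links. For closed
links the best result known to us is that of X.-S.\,Lin \cite{Lin2}, which
requires 6 components. An earlier paper of Lin \cite{Lin1} detects
non-invertibility with fewer components by a variant of Milnor's invariants,
but these are of finite type only in a modified sense. For knots, it is
conjectured that all Jacobi diagrams with an odd number of legs vanish over
$\Q$, so that rational invariants would never detect the orientation. This
was proved for 3 loops by Moskovich and Ohtsuki \cite{MO} and for 4 loops by
Kuperberg \cite{Kup}.

We prove two theorems.

\begin{theorem}\label{th1}
Vassiliev invariants with values in a field $\F$ detect the orientation of
closed $p$-component links in each of the following cases:
\begin{enumerate}
\item[(a)] $\F$ has positive characteristic and $p\ge2$;
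\item[(b)] $\F$ has characteristic $0$ and $p\ge3$; here an invariant of
order at most $31$ suffices.
\end{enumerate}
In both cases the invariant can be chosen to be a concordance invariant. In
characteristic $0$, no concordance invariant of finite type detects the
orientation for $p=2$.
\end{theorem}

\begin{theorem}\label{th2}
Let $\ell$ be an odd prime and $n=3\ell^3-\ell^2-\ell-2$. With coefficients
in $\F_\ell$, and hence also in $\Z$,
\begin{enumerate}
\item[(a)] some connected $3$-loop Jacobi diagram with an odd number, $n-2$,
of uncolored legs is non-zero modulo the antisymmetry and IHX relations;
\item[(b)] some chord diagram of degree $n$ on one circle differs from its
inverse modulo the 4-term and 1-term relations.
\end{enumerate}
\end{theorem}

Theorem \ref{th1}(a) answers Problem 2 of \cite{DK} in every positive
characteristic. In characteristic 0, which is the setting of \cite{DK}, we
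lower the number of components from 6 to 3, but the case of two closed
components stays open. Theorem \ref{th2} shows that the odd vanishing
conjecture, and even the theorem of \cite{MO}, fails in every odd
characteristic. It concerns diagrams only: we do not know if the resulting
weight systems come from knot invariants.

Sections \ref{string} and \ref{der} are preparatory. Theorem \ref{th1} is
proved in Sections \ref{two} and \ref{three}; it is enough to consider $p=2$
and $p=3$, since further components can be ignored. Part (b) contradicts a
statement made in \cite{Me,MT}, so at the end of Section \ref{three} we also
refute that statement directly. Theorem \ref{th2} is proved in Sections
\ref{knots} and \ref{defram}, independently of the rest.

\section{Reduction to string links}
\label{string}

We write $\widehat S$ for the closure of a string link $S$.

\begin{lemma}\label{closure}
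Let $f$ be an invariant of closed links. If $S\mapsto f(\widehat S)$ is a
Vassiliev invariant of order $\le n$, then so is $f$.
\end{lemma}

\begin{proof}
Given a singular closed link, choose a disk that misses the double points
and meets each component once, positively. Cutting along it presents the
link as the closure of a singular string link with the same double points.
\end{proof}

Recall that the product of invariants of orders $\le n_1$ and $\le n_2$ has
order $\le n_1+n_2$. We shall therefore look for polynomials in invariants
of $S$ that depend only on $\widehat S$, as Lin did in \cite{Lin2}.

Let $F$ be the free group on the meridians $m_1,\dots,m_p$ at the bottom of
$S$, and let $\gamma_k$ denote the lower central series. The group of $S$
has the same nilpotent quotients as $F$ (see \cite{HL}), so the zero-framed
longitudes define elements $\lambda_j\in F/\gamma_kF$ for all $k$. Substitute
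$m_i=1+X_i$ into $\lambda_j$. The coefficient of $X_{i_1}\cdots X_{i_d}$ is
the \textit{Milnor number} $\mu_I(S)$, where $I=(i_1,\dots,i_d,j)$ has length
$|I|=d+1$. We use the following known facts.

\begin{enumerate}
\item[(M1)] $\mu_I$ is an integer Vassiliev invariant of string links of
order at most $|I|-1$ \cite{BN2,Lin3,HM}.

\item[(M2)] If $G$ is the group of $\widehat S$, then $G/\gamma_kG$ is the
quotient of $F/\gamma_kF$ by the relations $[m_i,\lambda_i]=1$ \cite{Mi}.
Any one of them follows from the others, because the product of the top
meridians of $S$ equals the product of the bottom ones.

\item[(M3)] A concordance of closed links induces compatible isomorphisms of
the groups $G/\gamma_kG$, which preserve each pair $(m_i,\lambda_i)$ up to
conjugation. Let $\Delta_I$ be the g.c.d.\ of the $\mu_J$ over all cyclic
permutations $J$ of proper subsequences of $I$. Then $\Delta_I$ and
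$\mu_I\bmod\Delta_I$ can be computed from any system of meridians and
longitudes of $\widehat S$, and are concordance invariants of $\widehat S$
\cite{Mi,St,Ca}.

\item[(M4)] Let $A,B$ be elements of degree $d\ge2$ in the free Lie ring on
$x,y$ such that $[x,A]+[y,B]=0$. Then there is a 2-component string link
whose longitudes lie in $\gamma_dF$ and have classes $A,B$ in
$\gamma_dF/\gamma_{d+1}F$ \cite{HL,HM}. We denote it by $T(A,B)$.
\end{enumerate}

\section{Special derivations}
\label{der}

Let $\LL=\bigoplus\LL_d$ be the free Lie algebra over $\Q$ on $x,y$, and let
$\hL$ be its completion. In a complete Lie algebra, the \textit{conjugates}
of $v$ are the elements $e^{\ad u}v$. All maps are assumed continuous, and
$\delta_d$ denotes the part of a map $\delta$ that raises the degree by $d$.

A derivation $\delta$ of $\hL$ is \textit{special} if
$$
\delta x\in[x,\hL],\qquad \delta y\in[y,\hL],\qquad \delta(x+y)=0.
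$$
An automorphism is \textit{special} if it takes $x$ and $y$ to conjugates of
themselves and fixes $x+y$. Special automorphisms form a prounipotent group
whose Lie algebra consists of the special derivations (see \cite{AT}).

Let $\s_d$ be the space of special derivations of degree $d$. The space
$\s_1$ is spanned by $\ad(x+y)$, which commutes with all special derivations.
For $d\ge2$, the formulas $\delta x=[x,A]$, $\delta y=[y,B]$ identify $\s_d$
with the kernel of the surjection
\begin{equation}\label{br}
\LL_d\oplus\LL_d\to\LL_{d+1},\qquad (A,B)\mapsto[x,A]+[y,B].
\end{equation}
Witt's formula now gives the table
$$
\begin{array}{c|ccccccccc}
d&1&2&3&4&5&6&7&8&9\\ \hline
\dim\LL_d&2&1&2&3&6&9&18&30&56\\
\dim\s_d&1&0&1&0&3&0&6&4&
\end{array}
$$

\begin{lemma}\label{rho}
There is a non-zero linear function $\rho:\s_8\to\Q$ such that
$\rho((g^{-1}\delta g)_8)=\rho(\delta_8)$ for every special derivation
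$\delta$ and every special automorphism $g$.
\end{lemma}

\begin{proof}
Since $g$ is the exponential of a special derivation, $g^{-1}\delta g-\delta$
is a sum of commutators of special derivations. As $\s_1$ is central and
$\s_2=\s_4=0$, its part of degree 8 lies in $[\s_3,\s_5]$. This space has
dimension at most 3, while $\dim\s_8=4$. Take any $\rho\ne0$ that vanishes on it.
\end{proof}

\begin{lemma}\label{normal}
Let $W=x+y+W_2+W_3+\dots$, where $W_k\in\LL_k$. There is an automorphism $h$
of $\hL$ that takes $x$ and $y$ to conjugates of themselves and $x+y$ to $W$.
If the coefficients of $W_{k+1}$ are given weight $k$, then the matrix entries
of $h_d$ and $(h^{-1})_d$ are fixed polynomials of weight $d$ in the
coefficients of $W$.
\end{lemma}

\begin{proof}
Put $h(x)=e^{-\ad A}x$ and $h(y)=e^{-\ad B}y$. In degree $d+1$, the equation
$h(x+y)=W$ expresses $[x,A_d]+[y,B_d]$ through $W_{d+1}$ and the $A_j,B_j$
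with $j<d$. Solve it by means of a fixed linear right inverse of \eqref{br}.
By induction the coefficients of $A_d$ and $B_d$ have weight $d$, which gives
the last assertion.
\end{proof}

\section{Links with two components}
\label{two}

Milnor numbers of odd length change sign under inversion, but for a closed
link they are defined only modulo the shorter ones. In positive
characteristic this difficulty can be removed, because divisibility is a
polynomial condition. For a prime $\ell$, put $\ell^*=\ell$ if $\ell$ is odd
and $\ell^*=4$ if $\ell=2$.

\begin{proposition}
For every prime $\ell$, some $\F_\ell$-valued concordance invariant of order
at most $3084(\ell^*-1)$ detects the orientation of closed 2-component links.
\end{proposition}

\begin{proof}
Since $\s_8\ne0$, the kernel of \eqref{br} for $d=8$ contains an integral pair
$(A,B)$ that is not divisible by $\ell$. The free Lie ring is an additive
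direct summand of the free associative ring, so some word occurs in $A$ or
$B$ with a coefficient $r$ prime to $\ell$. Thus $T=T(A,B)$ has $\mu_J(T)=0$
for all $|J|\le8$, and $\mu_I(T)=r$ for a certain $I$ of length 9.

Define $f(\widehat S)=1$ if
$$
\mu_I(S)\equiv r\quad\text{and}\quad
\mu_J(S)\equiv0\ \text{ for all }2\le|J|\le8\pmod{\ell^*},
$$
and $f(\widehat S)=0$ otherwise. If these congruences hold for $S$, then
$\ell^*$ divides $\Delta_J$ for all $|J|\le9$. By (M3) they then hold for
every string link whose closure is concordant to $\widehat S$. So $f$ is a
well-defined concordance invariant of closed links.

The polynomial $\varepsilon(k)=\binom{k-1}{\ell^*-1}$ takes integer values
on $\Z$. Modulo $\ell$ it has period $\ell^*$, because
$(1+t)^{\ell^*}\equiv1+t^{\ell^*}$. It equals 0 at $k=1,\dots,\ell^*-1$ and 1
at $k=\ell^*$. Hence $f(\widehat S)$ is the reduction modulo $\ell$ of the
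integer invariant
$$
\varepsilon(\mu_I(S)-r)\prod_{2\le|J|\le8}\varepsilon(\mu_J(S)).
$$
By (M1) and Lemma \ref{closure}, the order of $f$ is at most
$$
(\ell^*-1)\Bigl(8+\sum_{k=2}^8(k-1)2^k\Bigr)=3084(\ell^*-1).
$$

Let $L=\widehat T$, so that $f(L)=1$. The meridians and longitudes of $L'$
are $m_i^{-1}$ and $\lambda_i^{-1}$. Passing to them replaces $(A,B)$ by
$(-1)^9(A,B)$, so $\mu_I(L')=-r$. As $-r\not\equiv r\pmod{\ell^*}$, we get
$f(L')=0$.
\end{proof}

This proves Theorem \ref{th1}(a). The last assertion of Theorem \ref{th1}
follows from the two-component case of \cite{Me}. As we dispute the
three-component case, we recall the argument.

In characteristic 0, the symbol of an invariant of closed links can be
regarded as a function $w$ on colored Jacobi diagrams. It satisfies the
\textit{link relations}: if a marked leg is attached next to each leg of a
given color in turn, then $w$ vanishes on the sum \cite{BGRT}. For a
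concordance invariant, $w$ also vanishes on all diagrams that contain a cycle
\cite{HM}. Inversion multiplies a diagram with $k$ legs by $(-1)^k$
\cite[Lemma 4]{DK}. A component without trivalent vertices is a
\textit{strut}; we denote it by $s_{ij}$ if its ends have colors $i,j$.

\begin{proposition}\label{nogo}
In characteristic $0$, every finite type concordance invariant $f$ of closed
2-component links satisfies $f(L')=f(L)$.
\end{proposition}

\begin{proof}
Otherwise the invariant $f(L)-f(L')$ has a non-zero symbol $w$, supported on
forests with an odd number of legs. Among the diagrams with $w(D)\ne0$,
choose one with the greatest number $k$ of struts $s_{12}$. It does not
consist of struts, so two of its legs meet at a trivalent vertex. By
antisymmetry their colors are 1 and 2. Detach the third edge from this vertex
and mark its end; the two legs become one more strut $s_{12}$. The link
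relation for color 1 says that $w$ vanishes on the sum of $(k+1)D$ and of
diagrams with $k+1$ struts $s_{12}$. Hence $w(D)=0$, a contradiction.
\end{proof}

\section{Links with three components}
\label{three}

Let $L=\widehat S$ have three components and linking numbers $l_{ij}$. Put
$a=l_{13}$, $b=l_{23}$ and suppose for the moment that $ab\ne0$. We shall see
that, as far as the rational nilpotent quotients of its group are concerned,
$L$ looks like a closed 2-string link together with its axis. The monodromy
around the axis is a special derivation defined up to conjugation, and we can
apply $\rho$ to it.

Let $\m$ be the complete Malcev Lie algebra over $\Q$ of the group of $L$.
Put $x_i=\log m_i$ and $\Lambda_i=\log\lambda_i$. The latter is a Lie series
in $x_1,x_2,x_3$ with linear part $\sum_{j\ne i}l_{ij}x_j$; we expand it in a
fixed basis of Lie monomials. In the variables $x=ax_1$, $y=bx_2$, $z=x_3$ we
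have
$$
\Lambda_1=a(z+P_1),\qquad \Lambda_2=b(z+P_2),\qquad \Lambda_3=x+y+P_3.
$$
Every monomial of $P_i$ contains $x$ or $y$. The linear parts of
$P_1,P_2,P_3$ are $l_{12}y/(ab)$, $l_{12}x/(ab)$ and $0$. By (M2), $\m$ is the
complete Lie algebra with generators $x,y,z$ and defining relations
\begin{equation}\label{rel}
[z,x]=[x,P_1],\qquad [z,y]=[y,P_2],
\end{equation}
and the relation $[z,\Lambda_3]=0$ also holds in $\m$.

\begin{lemma}\label{free}
The closed subalgebra $\kk\subset\m$ generated by $x,y$ is isomorphic to
$\hL$. It is an ideal, $\m=\kk\oplus\Q z$, and $\ad z$ acts on it by a
derivation $\delta=\delta_1+\delta_2+\dots$.
\end{lemma}

\begin{proof}
For any derivation $\delta=\delta_1+\delta_2+\dots$ of $\hL$, let
$P_i(\delta)\in\hL$ be the result of replacing $\ad z$ by $\delta$ in $P_i$.
A monomial with $e\ge1$ letters $x,y$ and $t$ letters $z$ turns into a sum of
terms, each containing $t$ operators $\delta_{d_1},\dots,\delta_{d_t}$ and
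having degree
\begin{equation}\label{deg}
e+d_1+\dots+d_t.
\end{equation}
The part of degree $d$ of $P_i(\delta)$ thus involves only $\delta_j$ with
$j<d$. So the equations
\begin{equation}\label{rec}
\delta x=[x,P_1(\delta)],\qquad \delta y=[y,P_2(\delta)]
\end{equation}
determine $\delta_1,\delta_2,\dots$ recursively. For this $\delta$ the
relations \eqref{rel} hold in the semidirect product $\hL\rtimes_\delta\Q z$.
Hence $\m$ maps onto it, which shows that $\kk\cong\hL$ and $z\notin\kk$.

Suppose that $[z,x]$ and $[z,y]$ lie in $\kk+\gamma_k\m$, as they do for
$k=2$. Then $\kk+\gamma_k\m$ is an ideal, so it contains $P_1$ and $P_2$. By
\eqref{rel}, $[z,x]$ and $[z,y]$ lie in $\kk+\gamma_{k+1}\m$. By induction
they lie in $\kk$. Therefore $\kk$ is an ideal and
$\m\cong\hL\rtimes_\delta\Q z$.
\end{proof}

In particular, $[\m,\m]=[\kk,\kk]$. The ideal $\kk$ does not depend on $S$:
it is the kernel of the map $\m\to\Q$ given by linking with the third component.

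\begin{definition}
A frame of $L$ is a triple $(X,Y,Z)$ of elements of $\m$ such that $X$ is
conjugate to $x$, $Y$ is conjugate to $y$, and the pair $(Z,X+Y)$ is
simultaneously conjugate to $(z,\Lambda_3)$.
\end{definition}

This notion depends only on $a$, $b$ and the conjugacy classes of the pairs
$(m_i,\lambda_i)$. Frames exist: Lemma \ref{normal} with
$W=\Lambda_3=x+y+P_3(\delta)$ gives the frame $(h(x),h(y),z)$.

In any frame, $X$ and $Y$ are congruent to $x$ and $y$ modulo $[\kk,\kk]$, so
they are free generators of $\kk$. Written in these generators, $\ad Z$ is a
derivation of $\hL$, which we call the \textit{monodromy} of the frame. For
the frame just constructed it equals $h^{-1}\delta h$.

\begin{lemma}\label{inv}
The monodromy $\xi$ of any frame is special, and the number $\nu(L)=\rho(\xi_8)$
does not depend on the frame. The function $\nu$ is a non-zero concordance
invariant of links with $ab\ne0$, and $\nu(L')=-\nu(L)$.
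\end{lemma}

\begin{proof}
The element $X$ commutes with a conjugate $C$ of $z+P_1$, and $C\in Z+\kk$.
Hence $[Z,X]\in[X,\kk]$. In the same way $[Z,Y]\in[Y,\kk]$, and $[Z,X+Y]=0$
because $[z,\Lambda_3]=0$. So $\xi$ is special.

Conjugating a whole frame does not change its monodromy. To compare two
frames $(X,Y,Z)$ and $(\tilde X,\tilde Y,\tilde Z)$, we may therefore assume
that $\tilde Z=Z$ and $\tilde X+\tilde Y=X+Y$. We have $\tilde X=e^{\ad u}X$
with $u\in\m$. Replacing $e^u$ by $e^ue^{cC}$ for a suitable $c\in\Q$, we can
arrange that $u\in\kk$. The same applies to $\tilde Y$. Thus
$X\mapsto\tilde X$, $Y\mapsto\tilde Y$ is a special automorphism with respect
to the generators $X,Y$. It conjugates one monodromy into the other, and
Lemma \ref{rho} shows that $\nu(L)$ is well defined. By (M3) a concordance
takes frames to frames, so it preserves $\nu$.

Inversion keeps $a,b$ and replaces $(m_i,\lambda_i)$ by
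$(m_i^{-1},\lambda_i^{-1})$. Hence $(-X,-Y,-Z)$ is a frame of $L'$. Its
monodromy is $\sum(-1)^{d+1}\xi_d$, so $\nu(L')=-\nu(L)$.

Finally, choose an integral pair $(A,B)\in\s_8$ with $\rho(A,B)\ne0$. Let $L$
be the closure of $T(A,B)$ together with its axis, oriented so that $a=b=1$.
The exterior of $L$ is that of $T(A,B)$ with the top glued to the bottom. So
a meridian $m_3$ of the axis, or its inverse, conjugates the bottom meridians
$m_1,m_2$ to the top ones, and these are the conjugates of $m_1,m_2$ by the
longitudes of $T(A,B)$. In the free generators $\log m_1,\log m_2$ of $\kk$,
the derivation $\ad\log m_3$ therefore starts in degree 8 with $\pm(A,B)$.
Take a frame with $Z=\log m_3$. The passage to the generators $X,Y$ is the
identity modulo $[\kk,\kk]$, so it does not affect this lowest term. Hence
$\nu(L)=\pm\rho(A,B)\ne0$.
\end{proof}

It remains to clear the denominators. Together with Lemma \ref{inv}, the next
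proposition proves Theorem \ref{th1}(b).

\begin{proposition}
Put $f(L)=(ab)^{16}\nu(L)$ if $ab\ne0$, and $f(L)=0$ if $ab=0$. Then $f$ is a
Vassiliev invariant of closed 3-component links of order at most $31$.
\end{proposition}

\begin{proof}
Say that a function on string links with $ab\ne0$ is of \textit{class}
$(k,n)$ if it is a finite sum of fractions $v/(a^ib^j)$, where $0\le i,j\le k$
and $v$ is a Vassiliev invariant of order $\le n+i+j$ defined on all
3-component string links. Classes add under multiplication.

The series $\Lambda_i$ is obtained from the Magnus expansion of $\lambda_i$
by substituting $X_j=e^{x_j}-1$ and taking the logarithm. By (M1), its
coefficients of degree $d$ in $x_1,x_2,x_3$ have order $\le d$. Consider a
monomial with $e$ letters $x,y$ and $t$ letters $z$. Its coefficients in $P_1$
and $P_2$ are then of class $(e+1,t-1)$, and its coefficient in $P_3$ is of
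class $(e,t)$.

We claim that the matrix entries of $\delta_d$ are of class $(2d-1,-1)$. For
$d=1$ they are multiples of $l_{12}/(ab)$, so this holds. For $d\ge2$ only
monomials with $e+t\ge2$ contribute to \eqref{rec}. By induction, a term whose
degree \eqref{deg} equals $d$ is of class
$$
\Bigl(e+1+\sum_{j=1}^t(2d_j-1),\ (t-1)-t\Bigr)=(2d+1-e-t,\ -1),
$$
and the claim follows.

In the same way, a term of degree $d+1$ in $P_3(\delta)$ is of class
$(2d+2-e-t,0)$, and hence of class $(2d,0)$. By Lemma \ref{normal}, the
entries of $h_d$ and $(h^{-1})_d$ are of class $(2d,0)$ too. It follows that
$\nu(\widehat S)=\rho((h^{-1}\delta h)_8)$ is of class $(15,-1)$.

So for $ab\ne0$ we have $f(\widehat S)=\sum v_{ij}(S)\,a^{16-i}b^{16-j}$, where
$i,j\le15$ and $v_{ij}$ has order $\le i+j-1$. If $ab=0$, both sides vanish.
The right-hand side has order $\le31$, and Lemma \ref{closure} applies.
\end{proof}

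\textsl{Remark.} According to \cite{Me} and \cite[Section 2.3]{MT}, every
3-colored forest with a trivalent vertex vanishes modulo the link relations.
This would exclude our invariant. Here is a counterexample that does not use
anything above. Write trees as formal expressions in a bracket and an
invariant scalar product, and put
\begin{gather*}
u_1=[x_2,x_3],\quad u_2=[x_3,x_1],\quad u_3=[x_1,x_2],\quad
\mathsf Y=\langle x_1,u_1\rangle,\\
E=\exp(t_1s_{23}+t_2s_{31}+t_3s_{12}).
\end{gather*}
In a link relation between forests with two trivalent vertices, the marked
leg belongs to a tripod or to a strut. Up to multiplication by the struts
$s_{ii}$, these two kinds of relations are the coefficients of the power series
$$
E\,\langle t_iu_i-t_ju_j,\,u_k\rangle\quad(\text{any }i,j,k),\qquad
E\,(t_k\mathsf Y^2+\langle u_i,u_j\rangle)\quad(i,j,k\text{ distinct}).
$$
All of them are annihilated by the function $w$ of degree 7 given by
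$$
w(E\,\langle u_i,u_j\rangle)=\frac{(t_1t_2t_3)^2}{t_it_j},\qquad
w(E\,\mathsf Y^2)=-t_1t_2t_3
$$
and equal to zero on all other diagrams. Hence
$\mathsf Y^2s_{12}s_{23}s_{31}\ne0$. (A similar pattern of linking numbers
occurs in Akhmet'ev's invariant $M$ of 3-component links \cite{Ak}.)

\section{Diagrams on one circle}
\label{knots}

Let $\ell$ be an odd prime, $q=\ell^3$ and $\F=\F_q$. As in \cite{MO,Kup}, we
regard the legs of a diagram as a polynomial in the flows through its edges.
On the tetrahedron, the determinant of three independent flows is an odd
function compatible with IHX; this is a form of Kontsevich's tetrahedral class
in the graph complex \cite{Kon}. Over $\Q$ it calls for legs of three colors.
But one flow with values in $\F$ is a triple of flows with values in
$\F_\ell$, so here one color is enough. We build this observation into a
metrized Lie algebra.

For $\alpha,\beta,\gamma\in\F$ with $\alpha+\beta+\gamma=0$, introduce
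variables $c(\alpha,\beta,\gamma)$, totally antisymmetric in their arguments.
They generate a commutative polynomial ring $\tilde R$ over $\F$, with one
generator for each 3-element subset of $\F$ with zero sum. For
$\alpha+\beta+\gamma+\eta=0$ put
\begin{gather*}
H(\alpha,\beta\,|\,\gamma,\eta)=
c(\alpha,\beta,\gamma+\eta)\,c(\alpha+\beta,\gamma,\eta),\\
J=H(\beta,\gamma\,|\,\alpha,\eta)+H(\gamma,\alpha\,|\,\beta,\eta)
+H(\alpha,\beta\,|\,\gamma,\eta).
\end{gather*}
Let $R$ be the quotient of $\tilde R$ by all the elements $J$.

Let $\g$ be the free $R$-module with basis $\partial$, $K$ and $e_\alpha$
($\alpha\in\F$). Let $K$ be central, and put
$$
[e_\alpha,e_\beta]=c(\alpha,\beta,-\alpha-\beta)\,e_{\alpha+\beta}
+\alpha\,\delta_{\alpha+\beta,0}\,K,\qquad
[\partial,e_\alpha]=\alpha e_\alpha,
$$
where $\delta_{\alpha+\beta,0}$ is the Kronecker symbol. The operator
$\ad\partial$ is a derivation of this bracket. The cyclic sum of
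$[[e_\alpha,e_\beta],e_\gamma]$ equals $Je_{-\eta}=0$; the additional term
$2(\alpha+\beta+\gamma)c(\alpha,\beta,\gamma)K$ appears only when
$\alpha+\beta+\gamma=0$. So $\g$ is a Lie algebra. It has an invariant
symmetric form, whose non-zero values on the basis are
$\langle e_\alpha,e_{-\alpha}\rangle=\langle\partial,K\rangle=1$. (This is a
double extension in the sense of \cite{MR}.) The inverse of the form is the
tensor
$$
\Omega=\sum_\alpha e_\alpha\otimes e_{-\alpha}
+\partial\otimes K+K\otimes\partial.
$$

Next we need a linear function on $R$. The Moore determinant
$$
\Delta(\alpha,\beta,\gamma)=\det\begin{pmatrix}
\alpha&\beta&\gamma\\
\alpha^\ell&\beta^\ell&\gamma^\ell\\
\alpha^{\ell^2}&\beta^{\ell^2}&\gamma^{\ell^2}\end{pmatrix}
$$
is an alternating $\F_\ell$-trilinear form on $\F$, non-zero exactly on
bases. For $u=(u_0,u_1,u_2,u_3)\in\F^4$ put
\begin{gather*}
c_{ijk}=c(u_j-u_i,\,u_k-u_j,\,u_i-u_k),\qquad
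M(u)=c_{123}\,c_{032}\,c_{013}\,c_{021},\\
V(u)=\Delta(u_1-u_0,\,u_2-u_1,\,u_3-u_2).
\end{gather*}
The factors of $M(u)$ correspond to the oriented faces of the tetrahedron $u$,
and $V(u)$ is its volume.

\begin{lemma}\label{theta}
There is an $\F$-linear map $\theta:R\to\F$ such that $\theta(M(u))=V(u)$ for
all $u\in\F^4$.
\end{lemma}

\begin{proof}
Both $M(u)$ and $V(u)$ are preserved by translations of $u$, by even
permutations, and by odd permutations combined with $u\mapsto-u$. Indeed, an
operation of the last kind permutes the four factors of $M(u)$ and changes the
sign of each.

Suppose that $V(u)\ne0$. Since $\ell$ is odd, the twelve differences
$u_i-u_j$ are distinct. Each of them is an argument of exactly one factor of
$M(u)$, and any two factors have exactly one pair of opposite arguments. Let
$M(u')=\pm M(u)$ in $\tilde R$. The arguments span $\F$ over $\F_\ell$, so
$V(u')\ne0$. Using the symmetries above, we may assume that the four factors of
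$M(u')$ agree up to sign with those of $M(u)$ in the same order. Comparing the
opposite arguments in each two factors, we get $u'_i-u'_j=u_i-u_j$ for all
$i,j$. Hence $M(u')=M(u)$ and $V(u')=V(u)$.

We can therefore define $\theta$ on $\tilde R$ by $\theta(M(u))=V(u)$, and by
zero on all monomials not of the form $\pm M(u)$. It remains to show that
$\theta(Jm)=0$ for every monomial $m$.

Write $J=H_1+H_2+H_3$ in the order given above, and let $\bar H_i$ be $H_i$
with all arguments negated. Cyclic permutations of $\alpha,\beta,\gamma$
permute the three indices. Suppose that $\theta(H_1m)\ne0$. Then the factors
of $H_1$ are two faces of a tetrahedron, with common edge $\pm(\beta+\gamma)$.
Each of the other two faces has one of $-\beta,-\gamma$ and one of
$-\alpha,-\eta$ among its arguments. So $m=\pm\bar H_2$ or $m=\pm\bar H_3$. By
cyclic symmetry it is thus enough to check that $\theta(J\bar H_3)=0$.

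Two factors of $H_3\bar H_3$ have three pairs of opposite arguments, so
$\theta(H_3\bar H_3)=0$. For $u=(0,\alpha,\alpha+\beta,\alpha+\beta+\gamma)$ we
have $c_{123}c_{013}=-H_1$ and $c_{032}c_{021}=\bar H_3$, whence
$$
\theta(H_1\bar H_3)=-\Delta(\alpha,\beta,\gamma).
$$
Interchanging $\alpha$ and $\beta$ takes $H_1$ to $-H_2$ and $\bar H_3$ to
$-\bar H_3$. So $\theta(H_2\bar H_3)=\Delta(\alpha,\beta,\gamma)$, and the
three values add up to zero.
\end{proof}

The usual weight systems of a metrized Lie algebra \cite{BN1} are defined over
$R$. Place $\Omega$ on the edges and $\langle[\cdot,\cdot],\cdot\rangle$ at
the trivalent vertices of a Jacobi diagram $\Gamma$ with $N$ legs, and
contract. The result $\psi(\Gamma)\in S^N(\g)$ respects the antisymmetry and IHX
relations. Let $\operatorname{ev}:S(\g)\to R$ be the algebra homomorphism that
extends $\langle\partial,\cdot\rangle$; it amounts to placing $\partial$ on
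every leg.

From now on $\Gamma$ is the following diagram. Draw the complete graph on four
vertices on the sphere and number its regions $0,1,2,3$. Attach
$$
q-2,\qquad q-1-\ell,\qquad q-1-\ell^2
$$
legs to the edges that separate region 0 from 1, 1 from 2, and 2 from 3,
respectively. The number of legs $N=3q-4-\ell-\ell^2$ is odd, and the degree
is $n=N+2$. For $\ell=3$ there are $25+23+17=65$ legs.

\begin{proposition}\label{odd}
We have $\theta(\operatorname{ev}\psi(\Gamma))=\pm1$.
\end{proposition}

\begin{proof}
Since $K$ is central, only the terms $e_\alpha\otimes e_{-\alpha}$ of $\Omega$
contribute on the inner edges. So $\operatorname{ev}\psi(\Gamma)$ is a sum
over the $\F$-valued flows on the complete graph. Such a flow is given by the
differences of a function $u=(0,\alpha,\alpha+\beta,\alpha+\beta+\gamma)$ on
the regions. The four vertices contribute $M(u)$, and each leg contributes the
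flow through its edge, with a fixed sign. By Lemma \ref{theta},
$$
\theta(\operatorname{ev}\psi(\Gamma))=\pm\sum_{\alpha,\beta,\gamma\in\F}
\alpha^{q-2}\,\beta^{q-1-\ell}\,\gamma^{q-1-\ell^2}\,\Delta(\alpha,\beta,\gamma).
$$
For $k>0$, the sum $\sum_\alpha\alpha^k$ equals $-1$ if $q-1$ divides $k$, and
0 otherwise. Hence only the diagonal term $\alpha\beta^\ell\gamma^{\ell^2}$ of
the determinant survives, and the triple sum equals $-1$.
\end{proof}

This proves Theorem \ref{th2}(a). By \cite{MO} the diagram $\Gamma$ vanishes
over $\Q$, so over $\Z$ it is a torsion element of order divisible by $\ell$.

\section{Chord diagrams and deframing}
\label{defram}

In characteristic $\ell$ we cannot pass to chord diagrams by averaging over
the orderings of the legs. We use the filtration of the enveloping algebra
instead.

Let $\A$ be the algebra over $\F_\ell$ of chord diagrams on a circle modulo
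the 4-term relations. Cutting the circle identifies it with the algebra of
diagrams on a line, and placing $\Omega$ on the chords gives a homomorphism
$\phi:\A\to U(\g)$. The usual proofs of these facts \cite{BN1} involve no
division. As $\g$ is a free $R$-module, the Poincar\'e--Birkhoff--Witt theorem
gives $\operatorname{gr}U(\g)=S(\g)$.

Let $\tau$ be the inversion on $\A$, and let $\sigma$ be the antiautomorphism
of $U(\g)$ equal to $-1$ on $\g$. A chord diagram has an even number of
endpoints, so $\phi\tau=\sigma\phi$. On $S^k(\g)$ the map $\sigma$ induces
multiplication by $(-1)^k$.

Attach the legs of $\Gamma$ to the line in any order and remove all trivalent
vertices by the STU rule. We obtain a combination $D\in\A$ of chord diagrams
of degree $n$.

\begin{proposition}
The element $D-\tau D$ is non-zero modulo the 1-term relations.
\end{proposition}

\begin{proof}
The STU rule corresponds to the relation $vw-wv=[v,w]$ in $U(\g)$. So
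$\phi(D)$ has filtration degree $N$ and leading term $\pm\psi(\Gamma)$. As $N$
is odd, $\phi(D-\tau D)$ has leading term $\pm2\psi(\Gamma)$, which is non-zero
by Proposition \ref{odd}.

The 1-term relations span the ideal generated by the diagram $\Theta$ with
one chord. The leading term of $\phi(\Theta)$ is
$Q=\sum_\alpha e_\alpha e_{-\alpha}+2\partial K$. It is monic as a polynomial
in $e_0$, so it is not a zero divisor in $S(\g)$. If $D-\tau D$ were a multiple
of $\Theta$, then $\psi(\Gamma)$ would therefore be a multiple of $Q$. This is
impossible, because $\operatorname{ev}Q=0$ and
$\operatorname{ev}\psi(\Gamma)\ne0$.
\end{proof}

Consequently one of the chord diagrams that occur in $D$ differs from its
inverse modulo the 4-term and 1-term relations. This proves Theorem
\ref{th2}(b).

\section{Related open problems}

\textbf{Problem 1.} Do Vassiliev invariants modulo an odd prime $\ell$ detect
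the orientation of knots?
\smallskip

\textsl{Remark.} By Theorem \ref{th2}, either they do, or some $\F_\ell$-valued
weight system of degree $3\ell^3-\ell^2-\ell-2$ is not the symbol of a knot
invariant, so that Kontsevich's theorem fails modulo $\ell$. The second
possibility should be taken seriously: Stanford \cite{Sta} found such a failure
modulo 2 for 2-component string links.
\medskip

\textbf{Problem 2.} Does Theorem \ref{th1}(b) extend to $p=2$ if concordance
invariance and the bound on the order are dropped?
\smallskip

\textsl{Remark.} The proof of Proposition \ref{nogo} gives a necessary
condition. Some 2-colored Jacobi diagram with an odd number of legs must be
non-zero over $\Q$ modulo all diagrams in which two legs meet at a vertex. In
other words, it must survive when the legs are made to commute, as in
\cite{Kup}. The wheel with seven legs used in \cite{DK} does not.
\medskip

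\textbf{Problem 3.} What is the least order of a rational invariant that
detects the orientation of closed 3-component links?
\smallskip

\textsl{Remark.} The number 31 comes from a rough count of denominators, and
we do not expect it to be sharp.

\begin{thebibliography}{BGRT}

\bibitem[Ak]{Ak} P.\,M.\,Akhmet'ev, \textit{On a higher integral invariant for
closed magnetic lines}, J. Geom. Phys. \textbf{74} (2013), 381--391.

\bibitem[AT]{AT} A.\,Alekseev, C.\,Torossian, \textit{The Kashiwara--Vergne
conjecture and Drinfeld's associators}, Ann. of Math. \textbf{175} (2012),
415--463.

\bibitem[BN1]{BN1} D.\,Bar-Natan, \textit{On the Vassiliev knot invariants},
Topology \textbf{34} (1995), 423--472.

\bibitem[BN2]{BN2} D.\,Bar-Natan, \textit{Vassiliev homotopy string link
invariants}, J. Knot Theory Ramifications \textbf{4} (1995), 13--32.

\bibitem[BGRT]{BGRT} D.\,Bar-Natan, S.\,Garoufalidis, L.\,Rozansky,
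D.\,Thurston, \textit{The \AA rhus integral of rational homology 3-spheres II:
invariance and universality}, Selecta Math. \textbf{8} (2002), 341--371.

\bibitem[Ca]{Ca} A.\,J.\,Casson, \textit{Link cobordism and Milnor's invariant},
Bull. London Math. Soc. \textbf{7} (1975), 39--40.

\bibitem[DK]{DK} S.\,V.\,Duzhin, M.\,V.\,Karev, \textit{Detecting the
orientation of long links by finite type invariants},
\texttt{arXiv:math/0507015}.

\bibitem[HL]{HL} N.\,Habegger, X.-S.\,Lin, \textit{On link concordance and
Milnor's $\bar\mu$ invariants}, Bull. London Math. Soc. \textbf{30} (1998),
419--428.

\bibitem[HM]{HM} N.\,Habegger, G.\,Masbaum, \textit{The Kontsevich integral and
Milnor's invariants}, Topology \textbf{39} (2000), 1253--1289.

\bibitem[Kon]{Kon} M.\,Kontsevich, \textit{Formality conjecture}, in:
Deformation theory and symplectic geometry, Kluwer, 1997, 139--156.

\bibitem[Kup]{Kup} G.\,Kuperberg, \textit{Odd Vassiliev invariants vanish at
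four loops}, \texttt{arXiv:2608.11334}.

\bibitem[L1]{Lin1} X.-S.\,Lin, \textit{Finite type link invariants and the
non-invertibility of links}, Math. Res. Lett. \textbf{3} (1996), 405--417.

\bibitem[L2]{Lin2} X.-S.\,Lin, \textit{Finite type link-homotopy invariants},
Enseign. Math. \textbf{47} (2001), 315--327.

\bibitem[L3]{Lin3} X.-S.\,Lin, \textit{Power series expansions and invariants
of links}, in: Geometric topology, AMS/IP Stud. Adv. Math. \textbf{2.1}, 1997,
184--202.

\bibitem[MR]{MR} A.\,Medina, Ph.\,Revoy, \textit{Alg\`ebres de Lie et produit
scalaire invariant}, Ann. Sci. \'Ecole Norm. Sup. \textbf{18} (1985), 553--561.

\bibitem[Me]{Me} B.\,Mellor, \textit{Finite type link concordance invariants},
\texttt{arXiv:math/9904169}.

\bibitem[MT]{MT} B.\,Mellor, D.\,Thurston, \textit{On the existence of finite
type link homotopy invariants}, \texttt{arXiv:math/0010206}.

\bibitem[Mi]{Mi} J.\,Milnor, \textit{Isotopy of links}, in: Algebraic geometry
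and topology, Princeton Univ. Press, 1957, 280--306.

\bibitem[MO]{MO} D.\,Moskovich, T.\,Ohtsuki, \textit{Vanishing of 3-loop Jacobi
diagrams of odd degree}, J. Combin. Theory Ser. A \textbf{114} (2007), 919--930.

\bibitem[St]{St} J.\,Stallings, \textit{Homology and central series of groups},
J. Algebra \textbf{2} (1965), 170--181.

\bibitem[Sta]{Sta} T.\,Stanford, \textit{Some computational results on mod 2
finite-type invariants of knots and string links}, Geom. Topol. Monogr.
\textbf{4} (2002), 363--376.

\end{thebibliography}
\end{document}
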